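\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\Rn}{\mathbb{R}^n}

\begin{document}

\title[The spectral gap bound without commutator estimates]{Bounding the spectrum of infinite-volume operators from local patches without commutator estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hege, Moscolari and Teufel that local patches of size $L$ determine the lower norm of a finite range operator on a uniformly discrete subset of $\Rn$ up to an error $C/L$. An exact identity for a tridiagonal quadratic form replaces the averaged commutator estimate of earlier proofs. For an operator $H$ of range $m$ it gives $C=\pi\sqrt n\,m\norm{H}$, and an error $O(L^{-2})$ outside the spectrum. We show that the constant originally stated is too small for large $m$, and that ours has the optimal order in $m$. As corollaries, we recover the computability of the spectrum and pseudospectrum for operators of finite local complexity.
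\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The eigenvalues of a finite matrix can be enclosed as tightly as one wishes by a finite computation. Infinite-volume operators, such as tight-binding Hamiltonians on quasicrystals, are harder. One finite piece of the operator can certify that there is spectrum near a given energy, but it cannot certify a gap \cite{CRH}. Hege, Moscolari and Teufel \cite{HMT} showed that gaps can be certified by inspecting \emph{all} pieces of a given size. In this paper we give a simpler proof of their theorem.

Let $d$ be the maximum distance on $\Rn$, and let $B_L(x)$ be the open cube with centre $x$ and side $2L$. A non-empty set $\Gamma\subset\Rn$ is \emph{uniformly discrete} with separation $q>0$ if its points, the \emph{sites}, have mutual distances at least $q$. A bounded operator $H$ on $\ell^2(\Gamma)$ has \emph{range} $m>0$ if $H_{yz}=0$ whenever $d(y,z)>m$. The quantities to be estimated are
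\[
\nu_H(\lambda):=\inf_{\norm{\psi}=1}\norm{(H-\lambda)\psi},
\qquad
\rho_H(\lambda):=\norm{(H-\lambda)^{-1}}^{-1},
\]
where $\rho_H:=0$ on $\Spec(H)$. For normal $H$, both equal the distance from $\lambda$ to the spectrum.

The method of uneven sections \cite{CRH} uses the rectangular matrices
\[
Q_{L,\lambda,x}:=\big((H-\lambda)_{yz}\big)_{y\in\Gamma\cap B_{L+m}(x),\;z\in\Gamma\cap B_L(x)} .
\]
Let $\varepsilon_{L,\lambda}$ be the infimum of their smallest singular values over all $x\in\Rn$ for which $B_L(x)$ contains a site. Let $\varepsilon^*_{L,\lambda}$ be the same quantity formed from $(H-\lambda)^*$. It is immediate that $\nu_H(\lambda)\le\varepsilon_{L,\lambda}$. The difficulty lies in the opposite direction.

Lower norms were localized in the theory of limit operators \cite{LS,HLS,SW}. For block tridiagonal operators on $\mathbb Z$, Chandler-Wilde, Chonchaiya and Lindner \cite{CCL} obtained an optimal error of order $1/L$. Errors of this order were proved for uniformly discrete subsets of $\Rn$ in \cite{HMT}, and for doubling groups by Wittig \cite{W}. Countable Abelian groups are treated in \cite{CLS}, and unbounded operators in \cite{BLW}. As the introduction of \cite{BLW} explains, these last five papers share one strategy: they multiply a quasimode by translates of a cutoff and estimate the average of the squared commutator of $H$ with the cutoff. We prove the following theorem without such an estimate.

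\begin{theorem}\label{main}
Let $\Gamma\subset\Rn$ be uniformly discrete with separation $q$, let $H$ be a bounded operator on $\ell^2(\Gamma)$ of range $m$, and put $M:=\sup_{y,z}|H_{yz}|$. For all $\lambda\in\mathbb C$ and $L>m$,
\begin{equation}\label{gap}
\nu_H(\lambda)\;\ge\;\varepsilon_{L,\lambda}-\frac CL ,
\end{equation}
where
\begin{equation}\label{const}
C:=\pi\sqrt n\,m\,\norm{H}\;\le\;\pi\sqrt n\,m\,M\Big(1+\frac{2m}{q}\Big)^{n}.
\end{equation}
If $H$ is normal or $\lambda\notin\Spec(H)$, then $\nu_H(\lambda)=\rho_H(\lambda)$. In all cases,
\begin{equation}\label{gaprho}
\rho_H(\lambda)\;\ge\;\min(\varepsilon_{L,\lambda},\varepsilon^*_{L,\lambda})-\frac CL .
\end{equation}
\end{theorem}

This is \cite[Theorem 1.1]{HMT}, under the same hypotheses, with two corrections. The statement printed there is false without them.

First, the constant in \cite{HMT} is $C_0:=mM(36m/q)^{n/2}$. Proposition~\ref{counter} shows that in every dimension the inequality with $C_0$ fails for large $m/q$, even for self-adjoint $H$, and that the exponent $n$ in \eqref{const} cannot be lowered. Our argument does give $C_0$ when $m=q$ or $m=2q$. It also gives $C_0$ for all $m/q$ if $M$ is read as $\norm{H}$ (Remark~\ref{printed}).

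Second, \cite{HMT} identifies $\rho_H$ with $\nu_H$, and the proof there concerns $\nu_H$. The two can differ. For the unilateral shift on $\ell^2(\mathbb N)$ we have $\rho_H(0)=0$, while $\varepsilon_{L,0}=1$ for every $L$. So the adjoint in \eqref{gaprho} is needed, as it is in \cite{CCL,W}.

The proof runs as follows. Cut space into slabs of width $2m$. The form $\norm{(H-\lambda)\psi}^2$ then couples only adjacent slabs. Its average over the translates of a window is therefore \emph{exactly} a convex combination of two of its values: the value at $\psi$, and the value at $\psi$ with the sign reversed on every other slab. The second value has weight $O(m^2/L^2)$, so the trivial bound by $\norm{H-\lambda}^2$ is enough. Repeating this for each coordinate proves \eqref{gap}. No integration, Lipschitz bound or count of neighbouring sites is involved.

Grouping sites into blocks and averaging over translated weights are taken from \cite{CCL}, where the factor $\sin\frac{\pi}{2N+2}$ used below also appears. Averaging a quadratic form over windows is familiar from the IMS localization formula \cite[Section 3.1]{CFKS} and from finite-size criteria for spin chains \cite{Kn,GM}. What we add is the sign-reversal identity \eqref{identity} and its use in place of the commutator estimate. The argument relies on the Hilbert space norm and on coordinates, so it does not cover the Banach spaces of \cite{CCL} or the groups of \cite{W}.

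\section{Definitions of computational problems}\label{sec:def}

We recall the setting in which \cite{HMT} applies Theorem~\ref{main}. The dimension $n$ is fixed, and algorithms are Blum--Shub--Smale (BSS) algorithms \cite{BSS}, which perform exact arithmetic and comparisons on real numbers. We write $d_{\mathrm H}$ for the Hausdorff distance in $\mathbb C$.

\begin{definition}
A bounded operator $H$ on $\ell^2(\Gamma)$ is \emph{short-range} if there are $K,\eta>0$ with $|H_{yz}|\le K\,d(y,z)^{-n-\eta}$ for $y\ne z$. Two finite subsets of $\Gamma$ are \emph{equivalent} if a translation maps one onto the other and the corresponding submatrices of $H$ are conjugate by a diagonal unitary. The operator has \emph{finite local complexity} (flc) if, for each $R>0$, the sets $\Gamma\cap B_R(x)$, $x\in\Rn$, form finitely many equivalence classes.
\end{definition}

An algorithm is given $K$, $\eta$ and a bound $b\ge\norm{H}$. For positive integers $L,m$ it may request a finite list of \emph{patches}. A patch consists of the sites of some $\Gamma\cap B_{L+m}(x)$ and the matrix elements between them, with the sites in $B_L(x)$ marked. The list contains every patch up to an equivalence preserving the marks. This is the input of \cite[Appendix C]{HMT}, except that we make the marks explicit. They are used implicitly there to form the matrices $Q_{L,\lambda,x}$; see also Remark~\ref{marks}.

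\begin{theorem}[{\cite[Theorem 2.10]{HMT}}]\label{thm:spec}
For each $k\in\mathbb N$ there is a BSS algorithm which, for every normal short-range flc operator $H$, returns a finite set $S$ with $d_{\mathrm H}(S,\Spec(H))\le2^{-k}$.
\end{theorem}

For $\varepsilon\ge0$ put $\Spec_\varepsilon(H):=\{\lambda:\rho_H(\lambda)\le\varepsilon\}$, so that $\Spec_0(H)=\Spec(H)$.

\begin{theorem}[{\cite[Theorem 2.12]{HMT}}]\label{thm:pseudo}
For each $k\in\mathbb N$ there is a BSS algorithm which, for every short-range flc operator $H$ and every $\varepsilon>0$, returns a finite set $S$ with $d_{\mathrm H}(S,\Spec_\varepsilon(H))\le2^{-k}$.
\end{theorem}

Sections~\ref{sec:trim} and~\ref{sec:incl} collect standard facts. Theorem~\ref{main} is proved in Section~\ref{sec:proof}, which for \eqref{gap} uses only formula \eqref{local}. Sections~\ref{sec:rho} and~\ref{sec:comp} deduce the two computability theorems.

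\section{Reduction to finite range operators}\label{sec:trim}

We use the classical Schur test: if all row sums and all column sums of $(|T_{yz}|)$ are at most $s$, then $\norm{T}\le s$. A half-open cube of side $q$ contains at most one site, so a closed cube of side $2r$ contains at most $(1+2r/q)^n$ sites. Together these facts give the inequality in \eqref{const}. They also give the following lemma, in which $G^m$ denotes $H$ with all entries at distance greater than $m$ set to zero.

\begin{lemma}\label{trim}
For a short-range flc operator $H$ and $\tau>0$, a BSS algorithm can find a positive integer $m$ with $\norm{H-G^m}\le\tau$.
\end{lemma}

\begin{proof}
Two sites at distance less than $1$ lie in a common patch with $L=m=1$, so these patches yield a separation $q\le1$. Choose an integer $s\ge1/\eta$, and let $m=t^s$ with $t$ a positive integer. Given $y$ and $j\ge0$, at most $(3\cdot2^{s(j+1)}m/q)^n$ sites $z$ satisfy $2^{sj}m<d(y,z)\le2^{s(j+1)}m$. For each of them, $|H_{yz}|$ and $|H_{zy}|$ are at most $K(2^{sj}m)^{-n}2^{-j}/t$. Summing over $j$ and applying the Schur test gives $\norm{H-G^m}\le2K(3\cdot2^s/q)^n/t$. Now take $t$ large enough.
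\end{proof}

\section{The pseudospectral inclusion bound}\label{sec:incl}

Let $H$ have range $m$. If $\phi$ is supported in $B_L(x)$, then $(H-\lambda)\phi$ is supported in $B_{L+m}(x)$ and equals $Q_{L,\lambda,x}\phi$. Therefore
\begin{equation}\label{local}
\varepsilon_{L,\lambda}=\inf\big\{\norm{(H-\lambda)\phi}:\ \norm{\phi}=1,\ \supp\phi\subset B_L(x)\text{ for some }x\big\}.
\end{equation}
In particular $\nu_H(\lambda)\le\varepsilon_{L,\lambda}$, which is the bound of \cite{CRH}.

For every bounded $H$ we have the well-known formula
\begin{equation}\label{rhonu}
\rho_H(\lambda)=\min\big(\nu_H(\lambda),\nu_{H^*}(\bar\lambda)\big).
\end{equation}
Indeed, if $H-\lambda$ is invertible, both terms equal $\norm{(H-\lambda)^{-1}}^{-1}$. Conversely, if both are positive, then $H-\lambda$ is injective with closed and dense range, hence invertible. The two terms also agree when $H$ is normal, since then $\norm{(H-\lambda)\psi}=\norm{(H-\lambda)^*\psi}$. By \eqref{rhonu} and the triangle inequality,
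\begin{equation}\label{lip}
|\rho_H(\lambda)-\rho_G(\mu)|\le\norm{H-G}+|\lambda-\mu|
\end{equation}
for all bounded $H,G$ and all $\lambda,\mu\in\mathbb C$.

\section{Spectral gap bound}\label{sec:gap}

\subsection{Proof of the bound}\label{sec:proof}

Let $H$, $\lambda$ and $L$ be as in Theorem~\ref{main}, and put
\[
A:=H-\lambda,\qquad N:=\lfloor L/m\rfloor,\qquad \theta:=\frac{\pi}{N+1},\qquad p:=\sin^2\frac\theta2\le\Big(\frac{\pi m}{2L}\Big)^2 .
\]
For $1\le i\le n$, let $U_i$ be the unitary operator of multiplication by $(-1)^{\lfloor y_i/(2m)\rfloor}$.

\begin{lemma}\label{cut}
Let $\psi$ be a finitely supported unit vector and $1\le i\le n$. There is a unit vector $\phi$ with $\supp\phi\subset\supp\psi$ such that $|y_i-z_i|<2L$ for all $y,z\in\supp\phi$, and
\begin{equation}\label{step}
\norm{A\phi}^2\le(1-p)\norm{A\psi}^2+p\,\norm{AU_i\psi}^2 .
\end{equation}
\end{lemma}

\begin{proof}
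For $k\in\mathbb Z$, let $\psi_k$ be the restriction of $\psi$ to the slab $2km\le y_i<(2k+2)m$. Then $A\psi_k$ is supported in $(2k-1)m\le y_i<(2k+3)m$, so $A\psi_k\perp A\psi_l$ for $|k-l|\ge2$. Hence, for real numbers $c_k$,
\begin{equation}\label{form}
\Big\lVert A\sum_kc_k\psi_k\Big\rVert^2=\sum_kc_k^2\,\alpha_k+\sum_kc_kc_{k+1}\,\beta_k ,
\end{equation}
where $\alpha_k:=\norm{A\psi_k}^2$ and $\beta_k:=2\operatorname{Re}\langle A\psi_k,A\psi_{k+1}\rangle$. Put $\alpha:=\sum_k\alpha_k$ and $\beta:=\sum_k\beta_k$. The choices $c_k=1$ and $c_k=(-1)^k$ give
\[
\norm{A\psi}^2=\alpha+\beta,\qquad\norm{AU_i\psi}^2=\alpha-\beta .
\]

Let $w_k$ be proportional to $\sin k\theta$ for $1\le k\le N$ and zero otherwise, normalized by $\sum_kw_k^2=1$. For $1\le k\le N$ we have $w_{k-1}+w_{k+1}=2w_k\cos\theta$. Multiplying by $w_k$ and summing gives $\sum_kw_kw_{k+1}=\cos\theta=1-2p$. So the vectors $\phi_j:=\sum_kw_{k-j}\psi_k$, $j\in\mathbb Z$, satisfy $\sum_j\norm{\phi_j}^2=1$ and, by \eqref{form},
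\begin{equation}\label{identity}
\sum_j\norm{A\phi_j}^2=\alpha+(1-2p)\beta=(1-p)\norm{A\psi}^2+p\,\norm{AU_i\psi}^2 .
\end{equation}
Thus for some $\phi_j\ne0$ the ratio $\norm{A\phi_j}^2/\norm{\phi_j}^2$ is at most the right-hand side. This $\phi_j$ is supported in $N$ consecutive half-open slabs, of total width $2mN\le2L$. Take $\phi:=\phi_j/\norm{\phi_j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\norm{AU_i\psi}\le\norm{A}$, inequality \eqref{step} implies
\[
\norm{A}^2-\norm{A\phi}^2\ge(1-p)\big(\norm{A}^2-\norm{A\psi}^2\big).
\]
Start from any finitely supported unit vector $\psi$ and apply the lemma for $i=1,\dots,n$ in turn. Supports only shrink, so the last vector is supported in some cube $B_L(x)$. By \eqref{local},
\[
\norm{A}^2-\varepsilon_{L,\lambda}^2\ge(1-p)^n\big(\norm{A}^2-\norm{A\psi}^2\big).
\]
Finitely supported vectors are dense, so we may replace $\norm{A\psi}$ by $\nu:=\nu_H(\lambda)$. With $P:=1-(1-p)^n\le\min(1,np)$, this reads
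\begin{equation}\label{sharp}
\varepsilon_{L,\lambda}^2\le(1-P)\,\nu^2+P\,\norm{A}^2 .
\end{equation}
Now $\norm{A}\le|\lambda|+\norm{H}\le\nu+2\norm{H}$. Also, for $s,t\ge0$ and $0\le P\le1$,
\begin{equation}\label{square}
(1-P)s^2+P(s+t)^2=s^2+2Pst+Pt^2\le(s+\sqrt P\,t)^2 .
\end{equation}
Therefore $\varepsilon_{L,\lambda}\le\nu+2\sqrt{np}\,\norm{H}\le\nu+C/L$, which is \eqref{gap}.

The statements about $\rho_H$ follow from \eqref{rhonu} and its proof, together with \eqref{gap} for $H$ and for $H^*$, which has the same range and norm.
\end{proof}

\subsection{The size of the constant}

Nothing in this subsection is needed for the proofs of the three theorems.

\begin{remark}
If $\nu>0$, then \eqref{sharp} gives the second-order bound
\[
\varepsilon_{L,\lambda}-\nu\le\frac{\varepsilon_{L,\lambda}^2-\nu^2}{2\nu}\le\frac{n\pi^2m^2\norm{H-\lambda}^2}{8\nu L^2}.
\]
Equality can hold in \eqref{sharp}. Let $(H\psi)(y)=\psi(y-1)+\psi(y+1)$ on $\mathbb Z$, with $m=1$, $\lambda=0$ and $L$ an integer. Then $\nu=0$ and $\norm{A}=2$. The compression of $H^2$ to $2L$ consecutive sites consists of two $L\times L$ tridiagonal matrices with diagonals $1,2,1$. Their least eigenvalue is $2-2\cos\theta=4p$.
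\end{remark}

\begin{proposition}\label{counter}
Let $\Gamma=\mathbb Z^n$ and $m\in\mathbb N$. Let $H_{yz}=1$ if $d(y,z)\le m$ and $H_{yz}=0$ otherwise, so that $q=M=1$. For $\lambda=(2m+1)^n$ and $L=m+1$,
\[
\nu_H(\lambda)=\rho_H(\lambda)=0,\qquad\varepsilon_{L,\lambda}\ge(2m+1)^n-3^{n/2}(m+1)^n .
\]
\end{proposition}

\begin{proof}
The operator $H$ is a self-adjoint convolution whose symbol equals $\lambda$ at the origin, so $\lambda\in\Spec(H)$. The sites of any $B_L(x)$ lie in a block of $2m+2$ consecutive integers in each coordinate. On such a block, the number of non-zero entries of $H$ is
\[
\big((2m+2)^2-(m+1)(m+2)\big)^n\le3^n(m+1)^{2n}.
\]
The Hilbert--Schmidt norm of this submatrix is thus at most $3^{n/2}(m+1)^n$. For a unit vector $\phi$ supported in $B_L(x)$ we get
\[
\norm{(H-\lambda)\phi}\ge\lambda-\langle\phi,H\phi\rangle\ge\lambda-3^{n/2}(m+1)^n .\qedhere
\]
\end{proof}

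Since $\sqrt3<2$, any constant valid in \eqref{gap} for these operators must grow at least like $m^{n+1}$. The bound \eqref{const} has this order, whereas $C_0=6^nm^{n/2+1}$. For example, $n=1$ and $m=1000$ give $\varepsilon_{L,\lambda}>267$ but $C_0/L<190$. The proof of \cite[Lemma 5.3]{HMT} breaks down at the use of Young's inequality, where the square of the volume $(2L+4m)^n$ is replaced by the volume itself.

\begin{remark}\label{printed}
If $m<q$, then $H$ is diagonal and $\varepsilon_{L,\lambda}=\nu$. If $m\ge q$, then $\pi\sqrt n\le6^n\le(36m/q)^{n/2}$. So $C_0$ is always valid once $M$ is replaced by $\norm{H}$.

For short ranges $C_0$ is valid as printed. Let $m=rq$ with $r\in\mathbb N$, and put $T_i:=HU_i-U_iH$. In \eqref{step}, use $\norm{AU_i\psi}\le\norm{A\psi}+\norm{T_i}$. Then \eqref{square} gives $\norm{A\phi}\le\norm{A\psi}+\sqrt p\,\norm{T_i}$. The entries of $T_i$ are at most $2M$ in modulus, and they vanish unless the two sites lie in different slabs and within distance $m$. Given one site, the $i$th coordinate of the other is then confined to a half-open interval of length $m$, which leaves at most $r(2r+1)^{n-1}$ sites. By the Schur test and $n$ applications of Lemma~\ref{cut}, \eqref{gap} holds with the constant $\pi n\,r(2r+1)^{n-1}mM$. For $r=1$ and $r=2$ this is less than $C_0$ in every dimension.
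\end{remark}

\section{Computability of \texorpdfstring{$\rho_H$}{rho}}\label{sec:rho}

The remaining sections follow the plan of \cite{HMT}: approximate $\rho_H$, then sample it on a grid. We truncate $H$ only while approximating $\rho_H$, so it does not matter that truncation may destroy normality.

\begin{corollary}\label{approx}
Given a short-range flc operator $H$, $\lambda\in\mathbb C$ and $\tau>0$, a BSS algorithm can compute a number $\tilde\rho(\lambda,\tau)$ with $|\tilde\rho(\lambda,\tau)-\rho_H(\lambda)|\le\tau$.
\end{corollary}

\begin{proof}
By Lemma~\ref{trim}, find $m$ such that $G:=G^m$ satisfies $\norm{H-G}\le\tau/3$. Choose an integer $L>m$ with $4nm(b+\tau)/L\le\tau/3$. Let $e:=\min(\varepsilon_{L,\lambda},\varepsilon^*_{L,\lambda})$, formed from $G$. Theorem~\ref{main} and Section~\ref{sec:incl} give $e-\tau/3\le\rho_G(\lambda)\le e$. Hence $|e-\rho_H(\lambda)|\le2\tau/3$ by \eqref{lip}.

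Equivalent patches give uneven sections with the same singular values. So $e$ is the least singular value of finitely many matrices $Q$, read off from the patches with at least one marked site. For $t\ge0$, we have $e>t$ exactly when all the matrices $Q^*Q-t^2$ are positive definite, and this is decided by the signs of their leading principal minors. Return the least non-negative multiple of $\tau/3$ for which this test fails. It lies within $\tau/3$ of $e$.
\end{proof}

\begin{remark}\label{marks}
If $\Gamma$ is relatively dense, the marks need not be supplied. Search for an integer $R_0$ such that no set $\Gamma\cap B_{R_0}(x)$ is empty, and let $R:=L+m+2R_0$. The bounding box of $\Gamma\cap B_R(x)$ lies between $B_{L+m}(x)$ and $B_R(x)$. Mark the sites whose closed $m$-neighbourhood lies in this box. Their columns in $G$ and $G^*$ are contained in the patch, and they include all sites of $B_L(x)$. The resulting least singular value lies between $\rho_G(\lambda)$ and $e$, which is all that the proof requires.
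\end{remark}

\section{Computability of the spectrum and pseudospectrum}\label{sec:comp}

One construction serves for both theorems. For $\varepsilon\ge0$ and $0<\tau\le1$, compute the finite set
\[
S_\tau:=\big\{\lambda\in\tau(\mathbb Z+\mathrm i\mathbb Z):\ |\lambda|\le b+\varepsilon+1,\ \ \tilde\rho(\lambda,\tau)\le\varepsilon+2\tau\big\}.
\]
Every $z\in\Spec_\varepsilon(H)$ satisfies $|z|\le b+\varepsilon$. By \eqref{lip} and Corollary~\ref{approx}, a grid point nearest to $z$ belongs to $S_\tau$. Corollary~\ref{approx} also bounds $\rho_H$ on $S_\tau$. Thus
\begin{equation}\label{grid}
\operatorname{dist}(z,S_\tau)\le\tau\ \text{ for all }z\in\Spec_\varepsilon(H),
\qquad
\rho_H\le\varepsilon+3\tau\ \text{ on }S_\tau .
\end{equation}

\subsection{Normal operators}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
Take $\varepsilon=0$ and $\tau=2^{-k}/3$, and return $S_\tau$. Since $\rho_H$ is the distance to the spectrum, \eqref{grid} gives $d_{\mathrm H}(S_\tau,\Spec(H))\le3\tau$.
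\end{proof}

\subsection{The pseudospectrum}

In \cite{HMT} the grid is refined until a stopping test succeeds. Termination rests on Globevnik's theorem that the resolvent norm is nowhere locally constant \cite{Gl}. A quantitative form of that theorem lets us fix the grid in advance. The power series argument below is essentially the one attributed to Daniluk in \cite{Bo}; see \cite{CGJK} for related growth estimates.

\begin{lemma}\label{growth}
Let $H$ be bounded, $z\in\mathbb C$ and $\delta,D>0$ with $\norm{H-z}\le D$. There is $w$ with $|w-z|\le\delta$ and $(1+\delta^2/D^2)\,\rho_H(w)^2\le\rho_H(z)^2$.
\end{lemma}

\begin{proof}
If the closed disc $|w-z|\le\delta$ meets the spectrum, take $w$ in the intersection. Otherwise put $R:=(H-z)^{-1}$. The series $(H-w)^{-1}=\sum_{j\ge0}(w-z)^jR^{j+1}$ converges uniformly on the disc. For a unit vector $\psi$, Parseval's identity on the boundary circle gives
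\[
\max_{|w-z|=\delta}\norm{(H-w)^{-1}}^2\ge\norm{R\psi}^2+\delta^2\norm{R^2\psi}^2\ge\Big(1+\frac{\delta^2}{D^2}\Big)\norm{R\psi}^2 ,
\]
where the last step uses $R\psi=(H-z)R^2\psi$. Take the supremum over $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pseudo}]
Put $\delta:=2^{-k}$, $D:=2b+\varepsilon+1$, $u:=\delta^2/D^2\le1$ and $\tau:=\varepsilon u/9\le\delta$, and return $S_\tau$. By \eqref{grid}, every point of $\Spec_\varepsilon(H)$ is within $\delta$ of $S_\tau$. Conversely, if $z\in S_\tau$, then $\norm{H-z}\le D$ and
\[
\rho_H(z)^2\le\varepsilon^2(1+u/3)^2\le\varepsilon^2(1+u).
\]
Lemma~\ref{growth} then gives a point of $\Spec_\varepsilon(H)$ within $\delta$ of $z$.
\end{proof}

\end{document}
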